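# Classical and quantum mixed-type lemon billiards: the regular peak of the localization measure and the hierarchy of islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lemon billiard is the intersection of two unit discs whose centers are $2B$ apart. For $B=0.42,\,0.55,\,0.6$, Lozej, Lukman and Robnik found numerically that the entropy localization measure $A$ of the Poincaré-Husimi (PH) functions has a regular peak. Its weight is roughly the Berry-Robnik parameter, and its position scales with the wavenumber as $k^{-1/2}$. We prove the following about the true eigenstates, for every $B$ and with no genericity assumption. (i) For almost all eigenstates, the part of the PH function lying on KAM tori is carried by $k^{o(1)}$ tori and has height $k^{1/2+o(1)}$. (ii) If this part has weight $w$, then $A\le k^{-w/2+o(1)}$, and $A=k^{-1/2+o(1)}$ when $w\to1$. (iii) Every limiting distribution of $A$ has weight at $A=0$ at least equal to the relative volume of the KAM tori, which is positive for $B\ne1/2$. We also prove a classical result. (iv) For every rational $B\neq1/2$ there are finitely many periodic orbits of each period, and the regular island contains an infinite hierarchy of islands around islands.

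## I. Introduction

This paper takes up the numerical study by Lozej, Lukman and Robnik [1] of three lemon billiards [2], with $B=0.42,\,0.55,\,0.6$. Their phase portraits show a uniform chaotic sea and an island apparently filled by invariant tori. Ref. [1] separates the eigenstates by their entropy localization measure and argues that its distribution tends to

$$P(A)=\rho_1\,\delta(A)+\rho_2\,\delta(A_0-A),\tag{1}$$

where $\rho_1$ and $\rho_2$ are the regular and chaotic fractions of the phase space volume. It also argues that the regular peak contracts as $k^{-1/2}$.

For the general background we refer to the books [3]. The argument of Ref. [1] assumes that each regular eigenstate condenses on one torus, as in the picture of Percival, Berry and Robnik [4]. Later computations in lemon billiards found many mixed states, in a slowly decreasing proportion [5].

The rigorous constructions on KAM tori [6,7] give quasimodes, which need not be close to eigenfunctions. The closest results on true eigenfunctions vary a parameter and discard an unknown null set of its values. Gomes treated the mushroom billiard in this way, and proved that KAM Hamiltonians are not quantum ergodic [8]. Gomes and Hassell [9] obtained, for almost every small perturbation in a one-parameter family, subsequences of eigenfunctions with positive mass on a torus. These results do not apply to a prescribed billiard, and they do not resolve the scale $k^{-1/2}$ on which $A$ depends.

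The main results are Theorems 3 to 5. Let $w_j$ be the weight of the $j$-th PH function on a set of KAM tori. For every $B$ and almost all eigenstates,

$$k_j^{-1+w_j/2-o(1)}\le A_j\le k_j^{-w_j/2+o(1)} .$$

For every $t>0$, the states with $A_j\le k_j^{-t}$ have lower density at least $\rho_{\rm reg}-4t$, where $\rho_{\rm reg}$ is the relative volume of the KAM tori. This establishes the first term of Eq. (1) as a lower bound, without assuming that regular and chaotic states separate. Theorems 1 and 2 show that in the three billiards the tori counted by $\rho_{\rm reg}$ form infinitely many generations of islands.

Sec. II defines the regular sets and proves the two classical theorems, whose proofs are not used later. Sec. III bounds the clustering of the regular levels. Sec. IV determines the structure of the PH functions, and Sec. V derives the laws for $A$. Sec. VI discusses what remains open.

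## II. The lemon billiards and their classical phase space

The billiard $\mathcal B$ is the intersection of the unit discs centered at $(\pm B,0)$, with $0<B<1$. It has area $\mathcal A$ and perimeter $\mathcal L$. The bounce map $F$ acts on the cylinder $\mathcal M$ of points $z=(s,p)$, where $s$ is arclength and $p=\sin\theta$ is the sine of the reflection angle. It preserves $dz=ds\,dp$.

Let $\ell(z)$ be the length of the chord starting at $z$. Put $g=\mathbf r\cdot\mathbf n$, with $\mathbf n$ the outward normal. The function $g$ is continuous, and $1-B\le g\le1-B^2$. An invariant set $E\subset\mathcal M$ has relative phase space volume

$$\rho(E)=\frac1{2\pi\mathcal A}\int_E\ell\,dz=\frac1{\pi\mathcal A}\int_E g\sqrt{1-p^2}\,dz .\tag{2}$$

To get the second form, write $\ell=\mathbf r(Fz)\cdot\mathbf e-\mathbf r(z)\cdot\mathbf e$, where $\mathbf e$ is the direction of the chord. Then use invariance and $\mathbf e_{\rm in}-\mathbf e_{\rm out}=2\sqrt{1-p^2}\,\mathbf n$.

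Consider an annulus in $\mathcal M$ on which $F,\dots,F^m$ are smooth, so that corners and glancing rays are avoided. Let $(x,I)\in\mathbb T\times J$ be coordinates on it with $p\,ds-I\,dx$ exact, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $J$ is an open interval. For compact $\mathcal C\subset J$, we call $\mathbb T\times\mathcal C$ a *KAM family* if

$$F^m(x,I)=(x+L'(I),\,I)+\text{remainder},\qquad L''\neq0,\tag{3}$$

with $L$ smooth and the remainder vanishing to infinite order on $\mathbb T\times\mathcal C$. A *regular set* $\mathcal K$ is an $F$-invariant finite union of KAM families. We define

$$\rho_{\rm reg}=\sup_{\mathcal K}\rho(\mathcal K).$$

A *KAM circle* is a smooth invariant circle of some $F^m$, with nonzero twist, on which the motion is smoothly conjugate to a Diophantine rotation. An *island* is a disc bounded by a KAM circle, on which the iterates of $F$ are smooth, and which some iterate maps onto itself. We use two known theorems.

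**(K1)** Every KAM circle belongs to a KAM family of positive area [6,7,10].

**(K2)** There are $l$ and $\delta_0>0$ with the following property [11]. A smooth exact area-preserving map of $(\mathbb R/\mathbb Z)\times[-3,3]$ of the form

$$(\vartheta,r)\mapsto\big(\vartheta+\alpha+\gamma(r+e_1),\ r+\gamma e_2\big),\qquad 0<|\gamma|<\delta_0,\quad \|e_i\|_{C^l}<\delta_0,$$

has an invariant graph which is a KAM circle. This is Moser's small twist theorem. Its $C^\infty$ form follows by applying the ordinary invariant curve theorem to the iterate of order $\lfloor1/|\gamma|\rfloor$.

For $B\ne1/2$ the central period-2 orbit has a Birkhoff normal form with nonzero first twist coefficient [12,13]. By (K2) it lies in an island, and by (K1) we have $\rho_{\rm reg}>0$.

We next exclude families of marginally unstable periodic orbits. The proof follows orbits to complex infinity, as in the complex billiards of Glutsyuk and Weinreich [14].

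**Theorem 1.** *Let $B=\cos\chi$ with $\chi/\pi$ irrational. Then there are finitely many periodic orbits of each period. By Niven's theorem, this covers every rational $B\ne1/2$.*

*Proof.* Each arc is shorter than a semicircle, so a periodic orbit visits both arcs. It consists of an even number $n$ of runs. The $j$-th run has $m_j\geq1$ reflections with a common angle $\theta_j$, on the circle centered at $((-1)^jB,0)$. Let the chord leaving it have direction angle $-\varphi_j-j\pi$.

Each reflection turns the velocity by $\pi-2\theta_j$, and $\sin\theta_j$ is the angular momentum about the corresponding center. With $\alpha_j=e^{i\varphi_j}$ and $\tau_j=e^{i\theta_j}$, this gives

$$\alpha_j=(-1)^{m_j+1}\alpha_{j-1}\tau_j^{2m_j},\qquad (\tau_{j+1}-\tau_{j+1}^{-1})-(\tau_j-\tau_j^{-1})=-2B(\alpha_j-\alpha_j^{-1}).\tag{4}$$

Suppose that for fixed $(m_j)$ there are infinitely many solutions in $(\mathbb C^*)^{2n}$. They then contain an algebraic curve, on which some $\alpha_j$ is nonconstant and so has a pole on the compact normalization. In a local parameter $t$ there, let $\alpha_j$ and $\tau_j$ have orders $t^{-a_j}$ and $t^{-b_j}$. Put $a=\max|a_j|>0$.

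Since $a_j-a_{j-1}=2m_jb_j$, we have $|b_j|\le a$. Equality requires $m_j=1$ and $b_j=a_j=-a_{j-1}=\pm a$, and in that case we *join* the sites $j-1$ and $j$.

If $|a_j|=a$, let $X_j\ne0$ be the leading coefficient of $\alpha_j^{\operatorname{sgn}a_j}$. Let $Y_j$ be that of $\tau_j^{\operatorname{sgn}a_j}$ if $j-1$ and $j$ are joined, and put $Y_j=0$ otherwise. The leading terms of (4) give

$$Y_j^2=X_{j-1}X_j\quad\text{for joined sites},\qquad Y_j+Y_{j+1}=2BX_j\quad\text{if }|a_j|=a .$$

Along a maximal joined chain of sites with $|a_j|=a$, choose square roots $x_j$ of $X_j$ such that $Y_j=x_{j-1}x_j$. Then

$$x_{j-1}+x_{j+1}=2\cos\chi\;x_j ,$$

with $x_j=0$ just beyond the ends. An open chain of $N$ sites forces $\sin(N+1)\chi=0$. A closed chain has $x_{j+n}=\pm x_j$ and forces $\sin n\chi=0$. Both contradict the hypothesis. ∎

The value $B=1/2$ is a true exception, because of the known family with $m_j=1$ and $(\varphi_j)=(a,a,-a,-a)$.

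Islands around islands are familiar numerically, and secondary tori are known to exist under genericity conditions [15]. The next theorem applies to explicit billiards.

**Theorem 2.** *Under the hypothesis of Theorem 1, every island contains, arbitrarily close to its boundary, islands of arbitrarily large period. Hence the central island contains infinitely many generations of islands.*

*Proof. Step 1: a resonance.* By (K1), near the boundary $y=0$ of the island an iterate of $F$ has the form
$$f(x,y)=(x+\Omega(y),y)+O(y^\infty),$$
where $x$ now has period 1 and $\Omega'(0)\ne0$. Take convergents $\nu/q$ of $\Omega(0)$ for which the solution $y_q$ of $\Omega(y_q)=\nu/q$ lies inside the island. Then $q^{-C}\le|y_q|\le Cq^{-2}$.

Put $Y=q\Omega'(y_q)(y-y_q)$. On a fixed strip $|Y|\le c$, the map $G=f^q-(\nu,0)$ tends to $(x+Y,Y)$ in $C^\infty$. It differs by $O(q^{-\infty})$ from an integrable map fixing $Y=0$ pointwise.

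By the implicit function theorem, $x'=x$ on a graph $Y=O(q^{-\infty})$. Move this graph to $Y=0$. Then reparametrize $x$ canonically and rescale $Y$ by a constant, so that $\partial_Yx'=1$ there. Expanding $\det DG=1$ to first order in $Y$ gives

$$\begin{aligned}x'&=x+Y+Y^2\xi(x,Y),\\ Y'&=Y-V'-YV''-Y^2\big(\tfrac12V'''+\xi(x,0)V''\big)+Y^3\upsilon(x,Y).\end{aligned}\tag{5}$$

The functions $\xi$ and $\upsilon$ are bounded in every $C^r$, uniformly in $q$. The potential $V(x)$ is periodic by exactness, and is $O(q^{-\infty})$ in every $C^r$. By Theorem 1, $V$ is not constant.

*Step 2: rescaling.* Let $M=\max V-\min V$ and $d=\lceil M^{-\sigma}\rceil$, with $\sigma>0$ to be fixed. The Fourier truncation of $V$ at degree $d$ differs from $V$ by $O(M^\infty)$ in every $C^r$. Write it as ${\rm const}+\varepsilon^2U$ with $\min U=0$ and $\max U=1$, so that $\varepsilon^2\sim M$.

Call a function *tame* if each $C^r$ norm is $O(d^{C_r})$, with $C_r$ independent of $\sigma$. By Bernstein's inequality, $U$ is tame. With $Y=\varepsilon P$, Eq. (5) becomes

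$$G={\rm id}+\varepsilon X+\varepsilon^2\cdot\text{tame}\qquad(|P|\le2),\tag{6}$$

where $X$ is the Hamiltonian vector field of $\mathcal H=P^2/2+U(x)$.

*Step 3: a libration with twist.* The set $\mathcal S=\{|U'|\le d^{-2}\}$ has at most $4d$ components. Its image $U(\mathcal S)$ contains $0$ and $1$ and has measure at most $d^{-2}$. So $(0,1)\setminus U(\mathcal S)$ contains an interval $(E_0-\lambda,E_0+\lambda)$ with $\lambda=1/(10d)$.

Take a component of $\{U<E_0\}$. Follow its endpoints $x_\pm(E)$ as $E$ increases, until one of them enters $\mathcal S$ at some $E_1\ge E_0+\lambda$. For $E_0\le E\le E_1$ they bound a contractible orbit of $X$.

Over the interior points of $[x_-,x_+]$ that lie in $\mathcal S$ we have $P^2\ge2\lambda$. Hence $d^{-2}\le|X|\le Cd$ on the orbit. Its length lies between $\sqrt\lambda$ and $Cd$, so its period satisfies $d^{-2}\le T(E)\le d^4$. With $v=x_+-x_-$,

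$$T(E)=T_0(E)+\sqrt2\int_{E_0}^E\frac{v'(e)\,de}{\sqrt{E-e}},\qquad T_0(E)=\sqrt2\int_{x_-(E_0)}^{x_+(E_0)}\frac{dx}{\sqrt{E-U}} .$$

Abel inversion gives

$$\sqrt2\,\pi\,v'(E_1)=\int_{E_0}^{E_1}\frac{T'(e)-T_0'(e)}{\sqrt{E_1-e}}\,de .$$

The left side exceeds $d^2$. Suppose that $|T'|<1$ throughout. Since $\int T\,dE$ is an area smaller than 3, we get $T_0(E_0)=T(E_0)\le4/\lambda$. The function $-T_0'$ is positive and decreasing, so Chebyshev's integral inequality bounds the right side by $2+8\lambda^{-3/2}=O(d^{3/2})$. This is impossible for large $d$. Hence $|T'|\ge1$ on some orbit.

*Step 4: the new island.* Within distance $d^{-C}$ of that orbit, the field $\mathsf N=\nabla\mathcal H/|\nabla\mathcal H|^2$ is tame, and $[\mathsf N,X]=bX$ with $b$ tame. The flow time $t$, measured from $P=0$, satisfies $X\mathsf N^rt=(\mathsf N-b)^r1$ with zero initial data. Integrating over one period shows that $t$ and $T(\mathcal H)$ are tame.

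Therefore the action-angle coordinates $\vartheta=t/T$, $I=\int T\,dE$ and their inverse are tame. The frequency $\omega=1/T$ satisfies $|d\omega/dI|\ge d^{-12}$ on the orbit, whose action we call $I_*$.

Put $I=I_*+\varepsilon^{1/3}r$. Then (6) takes the form in (K2), with $\gamma=\varepsilon^{4/3}\omega'(I_*)$ and $\|e_i\|_{C^l}=O(\varepsilon^{1/3}d^{C})$. For small $\sigma$ this tends to zero as $q\to\infty$. We obtain a $G$-invariant disc bounded by a KAM circle. It lies within $O(q^{-\infty})$ of $y=y_q$, hence inside the given island. Its period under $f$ is $q$, because $\nu$ and $q$ are coprime. ∎

No invariant closed curve surrounding the central orbit meets these islands. Such a curve would have to meet the boundary circle of the island, and would then coincide with it by minimality.

## III. The statistics of the regular energy levels

Let $\psi_j$ be any real orthonormal basis of Dirichlet eigenfunctions, with $\Delta\psi_j+k_j^2\psi_j=0$. All parities are included. The number of levels with $k_j\le K$ is $N(K)\sim\mathcal AK^2/4\pi$. A statement holds for *almost all states* if the exceptions have density zero.

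Fix a KAM family. By splitting it into finitely many families, we may take $J$ as short as we need. Then $F^m$ has a generating function

$$\Sigma(x',I)=x'I-L(I)-R(x',I).\tag{7}$$

We absorb the $x'$-average of $R$ into $L$. This preserves (3) and makes $R$ vanish to infinite order on $\mathbb T\times\mathcal C$.

We fix the additive constant so that $\Sigma-xI$ is the total length of the $m$ chords, up to the coboundary of a primitive of $p\,ds-I\,dx$. Averaging over an invariant circle shows that $IL'-L$ is the mean of this length. Thus $IL'-L>0$ and $L''\ne0$ throughout $J$.

The quantization conditions are

$$I_n=\frac{n+\mu/4}{k},\qquad \Theta_n(k):=c_0-kL(I_n)\in2\pi\mathbb Z ,\tag{8}$$

where $\mu$ is the Maslov index and $c_0$ is a constant phase identified in Sec. IV. They say that a point $\xi=(n+\mu/4,\,2\pi n'-c_0)$ of a translated lattice $\Lambda$ equals $k\,(I,-L(I))$. This defines the *quasi-level* $k=\kappa(\xi)$. We do not assume that quasi-levels are well separated from each other or from the other levels.

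Call a function *admissible* if it is smooth, positive and homogeneous of degree one on an open sector of opening less than $\pi$, and its unit level curve has nonvanishing curvature and turns by less than $\pi$. Our $\kappa$ is admissible, because $IL'-L\neq0$ and $L''\ne0$.

For a compact subset $D$ of the sector, let $\Pi(K,\delta)$ count the ordered pairs $\xi,\xi'\in\Lambda\cap KD$ with $|\kappa(\xi)-\kappa(\xi')|\le\delta$. It is comparable to the sum of the squared occupation numbers of consecutive intervals of length $\delta$. Cauchy-Schwarz therefore gives

$$\Pi(K,t\delta)\le Ct\,\Pi(K,\delta)\quad(t\ge1),\qquad \sum_{\xi,\xi'}\Big(1+\frac{|\kappa(\xi)-\kappa(\xi')|}{\delta}\Big)^{-2}\le C\,\Pi(K,\delta).\tag{9}$$

**Lemma 1.** *For every admissible $\kappa$, every translated lattice and every $\epsilon>0$, we have $\Pi(K,1/K)=O(K^{2+\epsilon})$.*

The passage to the polar curve used below is the idea behind the mean square lattice estimates of Iosevich, Sawyer and Seeger. For monomial phases, compare Robert and Sargos [16].

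*Proof.* Suppose that the bound $O(K^\alpha)$, with $\alpha>2$, holds for all admissible data. This is trivially so for $\alpha=4$. Choose a smooth $\beta\ge0$, compactly supported in the sector, with $\beta\ge1$ on $D$. Put

$$S(\tau)=\sum_{\xi\in\Lambda}\beta(\xi/K)\,e^{i\tau\kappa(\xi)} .$$

For $1\le M\le K$, positivity of the Fejér kernel gives

$$\Pi(K,1/K)\le\Pi(K,1/M)\le\frac4M\int_0^M|S(\tau)|^2d\tau .$$

By Poisson summation, $S$ is a sum over the dual lattice of bounded multiples of

$$K^2\int\beta(y)\,e^{iK(\tau\kappa(y)-\zeta\cdot y)}dy .$$

Write $y=r\gamma(\sigma)$, where $\gamma$ parametrizes the unit level curve. The phase becomes $Kr(\tau-\zeta\cdot\gamma(\sigma))$. For $\zeta\ne0$ it is stationary in $\sigma$ exactly when $\zeta=\lambda\nabla\kappa(\gamma(\sigma))$. There is at most one such point, it is nondegenerate, and $\zeta\cdot\gamma=\lambda$ there.

For $\lambda>0$ put $\kappa^*(\zeta)=\lambda$. The unit level curve of $\kappa^*$ is $\nabla\kappa(\gamma(\sigma))$, and its normal is $\gamma(\sigma)$. Hence $\kappa^*$ is again admissible.

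Apply stationary phase in $\sigma$ and then integrate by parts in $r$. For $0\le\tau\le M$ and any $N$, this gives

$$|S(\tau)|\le \frac{C_NK^2}{(1+K\tau)^N}+C_NK^{3/2}\sum_{\zeta}\frac{|\zeta|^{-1/2}}{(1+K|\tau-\kappa^*(\zeta)|)^{N}}+O(1).$$

The sum runs over $\zeta\neq0$ in a closed subsector of the dual sector, with $\kappa^*(\zeta)\le2M$. Every other $\zeta\ne0$ is nonstationary in $\sigma$ or in $r$, and contributes $O(K^2(K|\zeta|)^{-N})$.

The first term has squared $L^2(d\tau)$ norm $O(K^3)$. By (9) and the hypothesis applied to $\kappa^*$, a dyadic block $|\zeta|\asymp Q$ has squared norm at most

$$CK^2Q^{-1}\,\Pi^*(Q,1/K)\le CK^2Q^{\alpha-1}.$$

Summing the norms of the blocks, we obtain

$$\Pi(K,1/K)\le C\big(K^3/M+K^2M^{\alpha-2}\big).$$

The choice $M=K^{1/(\alpha-1)}$ replaces $\alpha=2+t$ by $2+t/(1+t)$. Finitely many repetitions bring the exponent below $2+\epsilon$. ∎

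## IV. The structure of Poincaré-Husimi functions on the regular set

Put $u_j=k_j^{-1}\partial_{\mathbf n}\psi_j$. Rellich's identity reads $\oint g\,u_j^2\,ds=2$. As in Refs. [1,17], for $z=(s_0,p)$ we define

$$c_{z,k}(s)=\Big(\frac k\pi\Big)^{1/4}\sum_{n\in\mathbb Z}e^{ikp(s-s_0+n\mathcal L)-k(s-s_0+n\mathcal L)^2/2},\qquad h_j(z)=\frac{k_j}{2\pi}\Big|\oint c_{z,k_j}u_j\,ds\Big|^2 .$$

The normalized PH function is $H_j=h_j/Z_j$, with $Z_j=\int_{\mathcal M}h_j\,dz$. We also use the weights

$$W_j(E)=\frac12\int_E g\,h_j\,dz .$$

Integrating $h_j$ over all real $p$ gives a Gaussian smoothing of $u_j^2$. Since $g$ is continuous, it follows that $W_j(\mathcal M)\le1+o(1)$.

The next lemma is a form of boundary quasi-orthogonality [18].

**Lemma 2.** *Let $\phi_k$ and $\partial_k\phi_k$ be bounded in $L^2(\partial\mathcal B)$ for $|k-k_0|\le1$. Then $\sum_{|k_j-k_0|\le1}|\oint u_j\phi_{k_j}ds|^2\le C$, with $C$ independent of $k_0\ge1$.*

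*Proof.* Let $\psi=\sum a_j\psi_j/k_j$, summed over this window with real $a_j$. Rellich's identity holds on the convex domain $\mathcal B$ and gives

$$\oint g\Big(\sum a_ju_j\Big)^2ds=2k_0^2\|\psi\|^2+2\int_{\mathcal B}(\mathbf r\cdot\nabla\psi)(\Delta+k_0^2)\psi\le C\sum a_j^2 .$$

By duality, $\sum_j|\oint u_j\phi|^2\le C\|\phi\|^2$ for any fixed $\phi$. Now apply $\sup|f|^2\le C\int(|f|^2+|f'|^2)dk$ to each $f(k)=\oint u_j\phi_k$, and sum over $j$. ∎

**Lemma 3.** *For every measurable invariant set $E$, the mean of $W_j(E)$ over $k_j\le K$ tends to $\rho(E)$. For almost all states, $W_j(\mathcal M)\to1$ and $Z_j$ stays between two positive constants.*

*Proof.* The local Weyl law of Hassell and Zelditch [19, Lemma 1.2] holds in piecewise smooth domains and needs no ergodicity. It implies that

$$\frac1{N(K)}\sum_{k_j\le K}h_j\ \longrightarrow\ \frac{2}{\pi\mathcal A}\sqrt{1-p^2}$$

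against smooth test functions supported away from the corners.

Lemma 2 with $\phi_k=c_{z,k}$ shows that these averages are bounded uniformly in $z$ and $K$. So the convergence holds against every integrable function on $\mathcal M$, and Eq. (2) gives the first claim.

The numbers $W_j(\mathcal M)$ are at most $1+o(1)$, and their mean tends to 1. Hence they tend to 1 for almost all states. The bounds on $g$ then give those on $Z_j$. ∎

We now expand $u_j$ in torus states. The construction is the leading order of the quantum normal form of Ref. [7], and uses the standard calculus of Fourier integral operators (FIOs) [20]. The boundary integral equation for $u_j$ says that

$$\oint u_j\phi\,ds=\oint u_j\,\mathsf T_{k_j}\phi\,ds,\qquad (\mathsf T_k\phi)(s')=-\frac{ik}2\oint H^{(1)}_1(k\ell)\cos\theta\;\phi(s)\,ds .\tag{10}$$

Here $\ell$ is the length of the chord from $s$ to $s'$, and $\theta,\theta'$ are its angles with the normals at the two ends.

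Consider functions microlocalized in a compact set where $F$ is smooth. On these, $\mathsf T_k$ is an FIO quantizing $F$, up to $O(k^{-1})$ in operator norm [19]. The diagonal of the kernel contributes an operator of order $k^{-1}$. The corners contribute $O(k^{-\infty})$, because no ray from the set reaches them.

By the Hankel asymptotics, the leading kernel is a constant phase times

$$\Big(\frac k{2\pi}\Big)^{1/2}|\partial_s\partial_{s'}\ell|^{1/2}\Big(\frac{\cos\theta}{\cos\theta'}\Big)^{1/2}e^{ik\ell}.\tag{11}$$

This is Bogomolny's transfer operator [21], conjugated by $(1-p^2)^{1/4}$.

Let $\mathsf U_k$ be an FIO quantizing the chart $(x,I)$, with principal symbol $(1-p^2)^{-1/4}$ times the canonical half-density. The Maslov bundle is accounted for by letting it act on the span of $e_n=(2\pi)^{-1/2}e^{i(n+\mu/4)x}$. Then $\phi_{n,k}=\mathsf U_ke_n$ is the WKB state on the circle $I=I_n$.

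The operator $\mathsf U_k$ is bounded and has a bounded microlocal inverse near $\mathbb T\times\mathcal C$. Its derivative $\partial_k\mathsf U_k$ is bounded too, since differentiation only multiplies the amplitude by the bounded phase function, up to lower-order terms. Put

$$b_{j,n}=\oint u_j\,\phi_{n,k_j}\,ds,\qquad n\in\mathcal N_{k_j},\qquad \mathcal N_k=\{n:\operatorname{dist}(I_n,\mathcal C)\le k^{-1/4}\}.$$

The vectors $b_j$ are uniformly bounded in $\ell^2$.

**Lemma 4.** *With $k=k_j$,*

$$\sum_{n\in\mathcal N_k}|1-e^{i\Theta_n(k)}|^2\,|b_{j,n}|^2\le Ck^{-2}.\tag{12}$$

*Moreover, on the KAM family $\sqrt{h_j}=|\mathsf Sb_j|+O(k^{-\infty})$, where $\mathsf Sb(z)=\sum_{n\in\mathcal N_k}\sigma_n(z)b_n$ satisfies, for every $N$,*

$$\|\mathsf Sb\|_{L^2}\le C\|b\|_{\ell^2},\qquad |\sigma_n(z)|\le C_Nk^{1/4}\big(1+k^{1/2}|I_n-I(z)|\big)^{-N}.\tag{13}$$

*Proof.* Compose $m$ of the FIOs (11) and conjugate by $\mathsf U_k$. The factors $(1-p^2)^{\pm1/4}$ cancel. The result is an FIO on the circle with phase (7). Its principal symbol is the canonical half-density times a constant $e^{ic_0}$. It therefore acts as

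$$e_n(x)\mapsto e^{i\Theta_n(k)}\,e^{-ikR(x,I_n)}\Big(|1-\partial_x\partial_IR(x,I_n)|^{1/2}+k^{-1}a(x,I_n;k)\Big)e_n(x),$$

where $a$ is bounded with all its derivatives.

For $n\in\mathcal N_k$, the function $R(x,I_n)$ and its derivatives are $O(k^{-\infty})$. The term containing $a$ has operator norm $O(k^{-1})$ by the Calderón-Vaillancourt theorem. Applying (10) $m$ times gives

$$\Big|\sum_{n\in\mathcal N_k}y_n(1-e^{i\Theta_n})\,b_{j,n}\Big|\le Ck^{-1}\|y\|_{\ell^2}$$

for every sequence $y$. This is (12) by duality.

Next, for $z$ in the family we have $c_{z,k}=\mathsf U_k\mathsf U_k^{-1}c_{z,k}+O(k^{-\infty})$. Put

$$\sigma_n(z)=(k/2\pi)^{1/2}\,\big\langle c_{z,k},(\mathsf U_k^{-1})^*e_n\big\rangle .$$

The $L^2$ bound in (13) follows from the resolution of the identity by coherent states.

The function $(\mathsf U_k^{-1})^*e_n$ is a WKB state of bounded amplitude on the circle $I=I_n$. We write it in the position representation, or in the momentum representation near a turning point. Its overlap with a normalized Gaussian of width $k^{-1/2}$ is $O(k^{-1/4})$. Each integration by parts gains a factor $(1+k^{1/2}|I_n-I(z)|)^{-1}$. This proves the pointwise bound, which also shows that the indices outside $\mathcal N_k$ contribute $O(k^{-\infty})$. ∎

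**Theorem 3.** *Let $0<B<1$, let $\mathcal K$ be a regular set, and let $\epsilon>0$. For almost all states, after removing from $\mathcal K$ a set of $H_j$-weight $o(1)$, the remaining points lie within $k_j^{-1/2+\epsilon}$ of at most $k_j^{\epsilon}$ invariant circles and satisfy*

$$k_j^{1/2-\epsilon}\le H_j\le k_j^{1/2+\epsilon}.\tag{14}$$

*Proof.* It suffices to treat one family, and to prove the statement with $6\epsilon$ in place of $\epsilon$, for small $\epsilon$. Consider the states with $K\le k_j\le2K$, and put $\eta=K^{-1+\epsilon}$.

Call $n\in\mathcal N_{k_j}$ *resonant* for the state $j$ if $|1-e^{i\Theta_n(k_j)}|\le\eta$. The derivative $\partial_k\Theta_n=IL'-L$ is bounded below. So a resonant $n$ determines a point $\xi\in\Lambda$ with first coordinate $n+\mu/4$ and $|\kappa(\xi)-k_j|\le C_1\eta$. All these points lie in $KD$ for a fixed compact set $D$.

Call $\xi\in\Lambda\cap KD$ *crowded* if more than $K^{3\epsilon}$ points of $\Lambda\cap KD$ have quasi-levels within $2C_1\eta$ of $\kappa(\xi)$. By Lemma 1 and (9), $\Pi(K,2C_1\eta)=O(K^{2+2\epsilon})$. Hence there are $O(K^{2-\epsilon})$ crowded points.

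Split the coefficients of each state into three parts.

1. The nonresonant coefficients have squared norm $O(K^{-2\epsilon})$, by (12).
2. For a fixed crowded point, Lemma 2 with $\phi_k=\phi_{n,k}$ bounds the sum of $|b_{j,n}|^2$ over all states resonant with it by a constant. So the crowded coefficients of all the states have total squared norm $O(K^{2-\epsilon})$.
3. The remaining part $b_j^0$ has at most $K^{3\epsilon}$ nonzero entries, since the quasi-levels resonant with $k_j$ are within $2C_1\eta$ of one another.

There are $O(K^2)$ states in the range. By Markov's inequality, all but $O(K^{2-\epsilon/2})$ of them satisfy

$$\|b_j-b_j^0\|^2\le K^{-\epsilon/2}.\tag{15}$$

Fix such a state. By (13), $|\mathsf Sb_j^0|^2\le CK^{1/2+3\epsilon}$ everywhere. Also $\mathsf Sb_j^0=O(K^{-\infty})$ outside the union $\mathcal T_j$ of the strips $|I-I_n|\le K^{-1/2+\epsilon}$ with $b^0_{j,n}\ne0$. The area of $\mathcal T_j$ is $O(K^{-1/2+4\epsilon})$.

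We remove three subsets of the family.

- On the complement of $\mathcal T_j$, the integral of $h_j$ is $O(K^{-\epsilon/2})$, by (13) and (15).
- Where $h_j>K^{1/2+5\epsilon}$, we have $\sqrt{h_j}\le2|\mathsf S(b_j-b_j^0)|$ for large $K$. So the same bound holds there.
- On the part of $\mathcal T_j$ where $h_j<K^{1/2-5\epsilon}$, the integral is $O(K^{-\epsilon})$.

Each strip that meets the family contains an invariant circle. Finally, Lemma 3 lets us pass from $h_j$ to $H_j$. ∎

## V. The distribution of the entropy localization measure

The localization measure of Ref. [1] is

$$A_j=\frac1{|\mathcal M|}\exp\Big(-\int_{\mathcal M}H_j\ln H_j\,dz\Big).$$

We use the exact integral, since a fixed numerical grid eventually fails to resolve the PH functions. Rescaling $A_j$ by the chaotic area fraction, as is done in Ref. [1], does not affect what follows. For a regular set $\mathcal K$, put $w_j=\int_{\mathcal K}H_j\,dz$.

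**Theorem 4.** *For every $B$, every regular set and almost all states,*

$$-\int_{\mathcal K}H_j\ln H_j\,dz=-\Big(\frac{w_j}2+o(1)\Big)\ln k_j ,\tag{16}$$

*and*

$$k_j^{-1+w_j/2-o(1)}\le A_j\le k_j^{-w_j/2+o(1)} .\tag{17}$$

*Proof.* By Cauchy-Schwarz and Lemma 3, $H_j\le Ck_j$ for almost all states. Since $-t\ln t\le1/e$, every set $E$ satisfies

$$-\ln(Ck_j)\int_EH_j\,dz\ \le\ -\int_EH_j\ln H_j\,dz\ \le\ \frac{|\mathcal M|}{e}.\tag{18}$$

Use (18) on the set removed in Theorem 3, and use (14) on the rest of $\mathcal K$. This gives (16) with error at most $(\epsilon+o(1))\ln k_j$. A diagonal choice of density-one sets lets $\epsilon$ tend to zero. Applying (18) to $\mathcal M\setminus\mathcal K$, whose weight is $1-w_j$, gives (17). ∎

**Theorem 5.** *For every $B$ and every $t>0$,*

$$\liminf_{K\to\infty}\frac{\#\{j:\ k_j\le K,\ A_j\le k_j^{-t}\}}{N(K)}\ \ge\ \rho_{\rm reg}-4t .\tag{19}$$

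*Consequently every weak limit of the empirical distribution of $A$ has weight at least $\rho_{\rm reg}$ at $A=0$. This weight is positive for $B\neq1/2$.*

*Proof.* Fix a regular set $\mathcal K$. We have $W_j(\mathcal K)\le1+o(1)$, and by Lemma 3 the mean of $W_j(\mathcal K)$ tends to $\rho(\mathcal K)$. So the states with $W_j(\mathcal K)>4t$ have lower density at least $\rho(\mathcal K)-4t$.

The bounds on $g$ give

$$W_j(\mathcal K)\le\tfrac12(1-B^2)Z_jw_j,\qquad \tfrac12(1-B)Z_j\le W_j(\mathcal M)\le1+o(1).$$

These states therefore have $w_j\ge4t/(1+B)-o(1)$. By (17), almost all of them satisfy $A_j\le k_j^{-2t/(1+B)+o(1)}$. This is eventually smaller than $k_j^{-t}$, because $B<1$.

Taking the supremum over $\mathcal K$ proves (19). For the last statement, note that $k_j^{-t}\to0$ and let $t\to0$. ∎

The same bound holds for the normalized inverse participation ratio $(|\mathcal M|\int H_j^2)^{-1}$, which is at most $A_j$ by Jensen's inequality.

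The exponent $1/2$ is exact if the states separate. Suppose that $\min(w_j,1-w_j)\to0$ for almost all states. Then $W_j(\mathcal K)-w_j\to0$ for almost all states, by Lemma 3 and the bounds on $g$. So a proportion exactly $\rho(\mathcal K)$ has $w_j\to1$, and (17) gives $A_j=k_j^{-1/2+o(1)}$ for these. The scaling law of Ref. [1] thus follows from separation alone, without assuming condensation on a single torus.

## VI. Discussion and conclusions

We have proved that the regular peak of $P(A)$ exists in every lemon billiard with $B\neq1/2$, and that its limiting weight is at least the volume of the KAM tori. The proof allows regular states to mix with one another and with chaotic states. Lemma 1 limits how many tori can share a level. Lemma 2 limits the total weight that the exceptional clusters can carry. No parameter is excluded, so the results apply to the three billiards of Ref. [1].

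Compared with Ref. [9], we describe almost all states of a prescribed system, and at the scale $k^{-1/2}$. We obtain $k^{o(1)}$ tori rather than one, so we do not recover their positive mass on a single torus.

Theorem 5 bears on a discrepancy left open in Ref. [1]. For $B=0.6$, the measured weight of the regular peak decreases to $0.2433$, against the classical value $0.3662$. With any fixed threshold in $A$, a deficit of this size can persist in the limit only if about a third of the island's volume lies outside the regular sets. Our estimates are asymptotic and give no numerical bound at the wavenumbers of Ref. [1].

The classical picture of a single nested family of tori is not exact. By Theorem 2 and (K1), each generation of islands adds positive volume to $\rho_{\rm reg}$. By Lemma 3, a positive proportion of the eigenstates keeps a nonvanishing weight on each generation. The islands we construct have width $O(q^{-\infty})$, which is consistent with their absence from the phase portraits. Theorem 1 excludes one source of stickiness, the families of periodic orbits, but not every source.

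We have not proved a matching upper bound for the weight at $A=0$, nor that $\rho_{\rm reg}$ equals the numerically determined $\rho_1$. The second term of Eq. (1), the beta distribution of the chaotic peak and the Berry-Robnik-Brody spacing law also remain open here. They require control of the chaotic sea, about which our method makes no assumption and gives no information.
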